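\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathscr D}
\newcommand{\ep}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}
\allowdisplaybreaks

\begin{document}

\title[Commutators of fractional integrals]{Schatten properties of commutators of fractional integrals in the full range of exponents}
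\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen and Wu characterised the Schatten class $S^p$ membership of commutators $[b,T]$ of fractional integrals of order $\ep$ on spaces of homogeneous type for $2\le p<1/\ep$. We give a characterisation for all $0<p<\infty$ and $0<\ep<\frac12$, on the whole Schatten--Lorentz scale, in terms of the $L^2$ oscillations of $b$. For $p<1/\ep$ the condition defines a Besov space; for larger $p$ it is a different one. No kernel regularity is needed for $S^p$ with $p\ge2$. For $p<2$ we find the optimal H\"older regularity, and a second threshold appears at $p=1$. On Ahlfors regular spaces, orders $\ep\ge\frac12$ only allow constant $b$.

As applications, we characterise the weak Schatten class at the critical index by a first-order Sobolev norm, and extend the known results for fractional Bessel operators.
\end{abstract}

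\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model fractional integral is the Riesz potential $(-\Delta)^{-\alpha/2}$ on $\R^d$, whose kernel is a multiple of $|x-y|^{\alpha-d}$. We write its order as $\alpha=d\ep$. For this operator and its generalisations $T$, we study the commutator $[b,T]f=bTf-T(bf)$ by means of the quasi-norms
\[
\|A\|_{S^{p,q}}:=\|\{a_n(A)\}_n\|_{\ell^{p,q}},\qquad S^p:=S^{p,p},
\]
where $a_n(A)$ are the singular values of $A$ on $L^2$.

For $d\ge2$ and $0<\alpha<d/2$, Janson and Peetre \cite{JP} proved that
\begin{equation}\label{JP}
[b,(-\Delta)^{-\alpha/2}]\in S^p\iff
\begin{cases}
b\in\dot B^{d/p-\alpha}_{p,p}(\R^d),&\frac d{1+\alpha}<p<\frac d\alpha,\\
b\text{ is constant},&0<p\le\frac d{1+\alpha}.
\end{cases}
\end{equation}
For $p=d/(1+\alpha)$, Frank, Sukochev and Zanin \cite{FSZ} showed that membership in $S^{p,\infty}$ is equivalent to $\nabla b\in L^p$. Upper bounds for more general Fourier multipliers are given in \cite{F}.

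Hyt\"onen and Wu \cite{HW} took the problem to a space of homogeneous type $(X,\rho,\mu)$. Their kernels have size $\phi(x,y)/V(x,y)$, where $V(x,y)=\mu(B(x,\rho(x,y)))$ and $\phi$ is either $V^\ep$ (the volumic case) or $\rho^\alpha$ (the metric case). They obtained a Besov space characterisation for $2\le p<1/\ep$, its necessity part for $1<p<1/\ep$, and the cut-off to constants under a Poincar\'e inequality. This leaves three ranges: $p\ge1/\ep$, sufficiency for $1<p<2$, and $p\le1$. For the second range, \cite[Remark 2.16]{HW} announces work of Hyt\"onen and Zacchini. We have not seen that work, and it may overlap with this part of our results. Singular integrals, which formally have $\ep=0$, are treated for $p>1$ in \cite{H1,H2,H3}.

We show that one formula covers all three ranges:
\begin{equation}\label{formula}
\|[b,T]\|_{S^{p,q}}\sim\Big\|\Big\{\phi(B_Q)\Big(\fint_{B_Q}|b-\ave b_{B_Q}|^2d\mu\Big)^{1/2}\Big\}_Q\Big\|_{\ell^{p,q}}=:\|b\|_{\Osc^{p,q}_{\phi,2}}.
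\end{equation}
Here $Q$ runs over dyadic cubes and $B_Q$ are the associated balls. The precise statement is Theorem \ref{main}. The following consequence shows the resulting picture.

\begin{corollary}\label{cor1}
Let $(X,\rho,\mu)$ be an Ahlfors $d$-regular metric space, $d\ge2$, with the $(1,1)$-Poincar\'e inequality. Let $T$ have the kernel $\rho(x,y)^{\alpha-d}$, where $0<\alpha<d$, and let $b\in L^1_{\rm loc}$.
\begin{enumerate}[\rm(i)]
\item If $\alpha\ge d/2$, then $[b,T]$ is compact only for constant $b$.
\item If $\alpha<d/2$ and $p_*=d/(1+\alpha)$, then
\begin{equation}\label{picture}
[b,T]\in S^p\iff
\begin{cases}
b\in\Osc^{p,p}_{\phi,2},&d/\alpha\le p<\infty,\\
b\in\B_p(\phi,\mu),&p_*<p<d/\alpha,\\
b\text{ is constant},&0<p\le p_*,
\end{cases}
\end{equation}
with the Besov space \eqref{besov}. Moreover, $\|[b,T]\|_{S^{p_*,\infty}}\sim\|b\|_{\dot M^{1,p_*}(\mu)}$, the Haj\l asz--Sobolev norm.
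\end{enumerate}
The same holds for every strongly non-degenerate $1$-regular kernel of order $\alpha$.
\end{corollary}

The corresponding \cite[Corollary 1.1]{HW} requires $d>2$, $\alpha<\frac d2-1$ and $p<d/\alpha$, and has no endpoint statement. The first line of \eqref{picture} also lies outside the range of \eqref{JP}.

Our second application concerns the Bessel operator $\Delta_\lambda=\sum_i\partial_i^2+2\lambda x_{n+1}^{-1}\partial_{n+1}$ on $\R^{n+1}_+$, with $\lambda>0$ and $d\mu=x_{n+1}^{2\lambda}dx$. In \cite[Corollary 1.3]{HW} it is assumed that $n\ge2$ and $\alpha<\frac{n-1}2$.

\begin{corollary}\label{cor2}
Let $d=n+1$, $0<\alpha<d/2$, $T=(-\Delta_\lambda)^{-\alpha/2}$ and $\phi=|x-y|^\alpha$. If $n\ge1$, then \eqref{picture} holds, and $\|[b,T]\|_{S^{p_*,\infty}}\sim\|b\|_{\dot M^{1,p_*}(dx)}$. If $n=0$, then \eqref{formula} holds for all $p>\frac23$.
\end{corollary}

One case is not settled here: metric fractional integrals with $d/2\le\alpha<D/2$, on spaces whose lower and upper dimensions $d$ and $D$ differ. Formula \eqref{formula} can fail there (Example \ref{ex3}).

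Sections \ref{sec:def} and \ref{sec:prelim} contain the main statements and the tools. Section \ref{sec:upper} proves the upper bounds, and Section \ref{sec:besov} compares the function spaces. The lower bounds are proved in Section \ref{sec:lower} for $p>1$ and in Section \ref{sec:small} for $p\le1$. Section \ref{sec:sobolev} deals with the critical index, and Section \ref{sec:proofs} assembles the proofs. Section \ref{sec:ex} shows that the hypotheses are sharp.

\subsection*{Notation}
The constants in $\lesssim$ and $\sim$ never depend on $b$ or on the cubes involved. An unlabelled norm is the $L^2(\mu)$ norm or the operator norm, and $\|\tau\|_r$ is the $\ell^r$ quasi-norm of a sequence. We put $\ave{f,g}=\int fg\,d\mu$ and $K^t(x,y)=K(y,x)$. The operator with kernel $f(x)e(y)$ is $f\otimes e$.

\section{Definitions and main results}\label{sec:def}

Throughout, $\rho$ is a quasi-metric with constant $A_0$, and $\mu$ is a doubling Borel measure for which, as usual, Lebesgue's differentiation theorem holds. With $V(x,r)=\mu(B(x,r))$, we assume that $X$ has a lower dimension $d>0$ and an upper dimension $D$:
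\[
(R/r)^d\lesssim V(x,R)/V(x,r)\lesssim(R/r)^D,\qquad 0<r\le R<\infty.
\]
We also fix a \emph{separation dimension} $\Delta$: a ball of radius $R$ contains $\lesssim(R/r)^\Delta$ points that are $r$-separated. Necessarily $\Delta\ge d$, and $\Delta=D$ is always admissible. On an Ahlfors $d$-regular space, where $V(x,r)\sim r^d$, we take $d=\Delta=D$.

\subsection{Fractional integrals}
Let $\ep>0$ and $\alpha=d\ep$. For $B=B(x,r)$, let $\phi(B)=\phi(x,r)$ be either $V(x,r)^\ep$ or $r^\alpha$, and put $\phi(x,y)=\phi(x,\rho(x,y))$.

\begin{definition}[\cite{HW}]
A \emph{$\phi$-fractional integral} $T$ is an integral operator whose kernel satisfies $|K(x,y)|\lesssim\phi(x,y)/V(x,y)$. It is \emph{$\eta$-regular}, where $\eta>0$, if
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)^\eta\frac{\phi(x,y)}{V(x,y)}
\]
whenever $\rho(x,x')<\rho(x,y)/(2A_0)$. It is \emph{strongly non-degenerate} if for each $B=B(x_0,r)$ there are $\tilde B=B(y_0,r)$ with $\rho(x_0,y_0)\sim r$, a unimodular $v$, and a choice $K_B\in\{K,K^t\}$ such that
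\begin{equation}\label{nd}
|K_B|\gtrsim\phi(B)/\mu(B),\qquad|\arg(\bar vK_B)|\le\pi/9\qquad\text{on }B\times\tilde B.
\end{equation}
\end{definition}

Kernels with $K\sim\phi/V$ are strongly non-degenerate \cite[Lemma 2.5]{HW}. For $b\in L^1_{\rm loc}$, the commutator $C_b:=[b,T]$ has the kernel
\[
F(x,y)=(b(x)-b(y))K(x,y).
\]
It is defined on bounded functions of bounded support, and $C_b\in S^{p,q}$ means that it has an extension in this class. Its transpose is $C_b^t=-[b,T^t]$.

\subsection{Function spaces}
For $0<s<\infty$, let $\osc_s(b,E)=\inf_c(\fint_E|b-c|^sd\mu)^{1/s}$. With the dyadic system $\D^1$ and the balls $B_Q$ of Section \ref{sec:prelim}, define
\[
\|b\|_{\Osc^{p,q}_{\phi,s}}=\big\|\{\phi(B_Q)\osc_s(b,B_Q)\}_{Q\in\D^1}\big\|_{\ell^{p,q}}.
\]
The case $s=1$ is used in \cite{HW}, together with the Besov space
\begin{equation}\label{besov}
\|b\|_{\B_p(\phi,\mu)}^p=\iint|b(x)-b(y)|^p\frac{\phi(x,y)^p}{V(x,y)^2}\,d\mu(x)\,d\mu(y).
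\end{equation}

Let $\rho$ be a metric and $\nu$ a doubling measure. The norm $\|b\|_{\dot M^{1,p}(\nu)}$ is the infimum of $\|g\|_{L^p(\nu)}$ over all $g$ with $|b(x)-b(y)|\le\rho(x,y)(g(x)+g(y))$ almost everywhere. The \emph{$(1,s)$-Poincar\'e inequality} for $\nu$ says that, for some $\Lambda\ge1$,
\[
\fint_{B}|f-\ave f_B|\,d\nu\lesssim r\Big(\fint_{\Lambda B}(\lip f)^sd\nu\Big)^{1/s}
\]
for all Lipschitz $f$ and all balls $B$ of radius $r$, where $\lip f$ is the pointwise Lipschitz constant. We call $\mu$ and $\nu$ \emph{$A_\infty$-related} if, for some $u\in[1,\infty)$, we have $\fint_Bf\,d\mu\lesssim(\fint_Bf^ud\nu)^{1/u}$ for all balls and all $f\ge0$, and likewise with $\mu$ and $\nu$ exchanged.

\subsection{The main results}

\begin{theorem}\label{main}
Let $T$ be a $\phi$-fractional integral with $0<\ep<\frac12$. Let $0<p<\infty$, $0<q\le\infty$ and $b\in L^1_{\rm loc}$.
\begin{enumerate}[\rm(1)]
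\item If $p>2$, or $p=q=2$, or $T$ is $\eta$-regular with $\eta>\Delta(\frac1p-\frac12)$, then
\[
\|[b,T]\|_{S^{p,q}}\lesssim\|b\|_{\Osc^{p,q}_{\phi,2}}.
\]
\item Let $T$ be strongly non-degenerate. If $p>1$, or $T$ is $\eta$-regular with $\eta>\max\{\Delta(\frac1p-\frac12),\Delta-\alpha\}$, then
\[
\|b\|_{\Osc^{p,q}_{\phi,2}}\lesssim\|[b,T]\|_{S^{p,q}}.
\]
\item If $p<1/\ep$, then $\|b\|_{\Osc^{p,p}_{\phi,2}}\sim\|b\|_{\B_p(\phi,\mu)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{large}
Let $T$ be strongly non-degenerate, with $\ep\ge\frac12$ in the volumic case or $\alpha\ge D/2$ in the metric case. Then $[b,T]$ is compact on $L^2(\mu)$ only if $b$ is constant.
\end{theorem}

\begin{theorem}\label{critical}
Let $\rho$ be a metric, $0<\alpha<\min\{\frac d2,d-1\}$ and $p=d/(1+\alpha)$. Let $\nu$ be an Ahlfors $d$-regular measure that is $A_\infty$-related to $\mu$ and satisfies the $(1,s)$-Poincar\'e inequality for some $s\in[1,p)$. Let $T$ be a strongly non-degenerate metric fractional integral. If $p\le2$, assume also that $T$ is $\eta$-regular with $\eta>1+\alpha-\frac d2$. Then
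\[
\|[b,T]\|_{S^{p,\infty}(L^2(\mu))}\sim\|b\|_{\dot M^{1,p}(\nu)},
\]
and $[b,T]\in S^p$ only if $b$ is constant.
\end{theorem}

\begin{remark}
Examples \ref{ex1} and \ref{ex2} show that Theorem \ref{main} identifies exactly those parameters $(p,\ep,\eta/\Delta)$, with $\ep<\frac12$, for which the two-sided $S^p$ estimate holds for all strongly non-degenerate $\eta$-regular kernels on all Ahlfors regular spaces. The threshold in (1) agrees with the sufficient condition of \cite[Theorem 1.1]{H1} for singular integrals and $p>1$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Dyadic cubes}
By \cite[Theorem 4.1]{HKa}, for a small $\delta>0$ there are finitely many systems $\D^1,\dots,\D^N$ with the following properties. Each consists of nested partitions of $X$ into cubes of generations $k\in\mathbb Z$. A cube $Q$ of generation $k$ has side length $\ell(Q)=\delta^k$ and satisfies
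\[
B(z_Q,c_0\ell(Q))\subset Q\subset B(z_Q,C_0\ell(Q)).
\]
Every ball of radius $r$ lies in a cube of one of the systems with side length $\sim r$.

Let $\D$ be the disjoint union of the systems; cubes of different generations or systems count as different. The $j$th ancestor $Q^{(j)}$ and the set $\ch_jR=\{Q:Q^{(j)}=R\}$ are taken within one system. A sum over $Q\subseteq R$ runs over $\bigcup_{j\ge0}\ch_jR$. We put $B_Q=B(z_Q,c\ell(Q))$, where $c$ is large, depending on $X$ and on the constants in \eqref{nd}. In particular, $B_Q\subset B_{Q^{(1)}}$ and $\dist(Q,X\setminus B_Q)\gtrsim\ell(Q)$.

Write $\mu_Q=\mu(Q)$ and $\phi_Q=\phi(B_Q)$. For $R=Q^{(j)}$, both choices of $\phi$ give
\begin{equation}\label{geom}
\frac{\mu_Q}{\mu_R}\lesssim\delta^{jd},\qquad\#\ch_jR\lesssim\delta^{-j\Delta},\qquad\delta^{-j\alpha}\lesssim\frac{\phi_R}{\phi_Q}\lesssim\Big(\frac{\mu_R}{\mu_Q}\Big)^\ep.
\end{equation}
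If $\ep<\frac12$, it follows that
\begin{equation}\label{gap}
\phi_R\mu_R^{-1/2}\lesssim\delta^{j\gamma}\phi_Q\mu_Q^{-1/2},\qquad\gamma:=d(\tfrac12-\ep)>0.
\end{equation}
Summing over annuli and applying Schur's test, we get for every ball $B$
\begin{equation}\label{schur}
\sup_{x\in B}\int_B(|K(x,y)|+|K(y,x)|)\,d\mu(y)\lesssim\phi(B),\qquad\|1_BT1_B\|\lesssim\phi(B).
\end{equation}

A map $Q\mapsto Q'$ with $\dist(Q,Q')\lesssim\ell(Q)\sim\ell(Q')$ is boundedly many-to-one. Also $\osc_s(b,E)\lesssim\osc_s(b,E')$ when $E\subset E'$ have comparable measures. Hence, up to constants, the oscillation norms are independent of $c$ and can be computed from $\{\phi_Q\osc_s(b,Q)\}_{Q\in\D}$. In particular, the two sequences
\[
m_Q:=\phi_Q\osc_2(b,Q),\qquad m_Q^*:=\phi_Q\osc_2(b,B_Q),\qquad Q\in\D,
\]
have comparable norms in all sequence spaces used below, and $\|m\|_{\ell^{p,q}}\sim\|b\|_{\Osc^{p,q}_{\phi,2}}$.

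Each system has an orthonormal basis of real Haar functions $h_S$. They have mean zero, are constant on the children of $S$, and satisfy $|h_S|\lesssim\mu_S^{-1/2}1_S$. A cube carries boundedly many of them, and we suppress the extra index. The conditional expectation onto generation $k$ is $\E_k$.

\subsection{Sequences and singular values}
We use real interpolation in the form
\[
(\ell^{p_0},\ell^{p_1})_{\theta,q}=\ell^{p,q},\qquad(S^{p_0},S^{p_1})_{\theta,q}=S^{p,q},\qquad\tfrac1p=\tfrac{1-\theta}{p_0}+\tfrac\theta{p_1},
\]
for $0<p_0<p_1<\infty$; see \cite[Sections 5.3 and 7.3]{BL}. It applies to linear maps, and to monotone quasi-subadditive maps of nonnegative sequences. For any orthonormal basis $(h)$, Jensen's inequality $(|A|^rh,h)\le(|A|^2h,h)^{r/2}$ gives
\begin{equation}\label{columns}
\|A\|_{S^r}^r\le\sum_h\|Ah\|^r,\qquad0<r\le2.
\end{equation}

\begin{lemma}\label{seq}
For nonnegative $\tau=(\tau_Q)_{Q\in\D}$ and $j\ge0$,
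\begin{enumerate}[\rm(a)]
\item $\|\{(\mu_Q/\mu_{Q^{(j)}})^a\tau_{Q^{(j)}}\}_Q\|_r\lesssim\delta^{-j\Delta(1/r-a)}\|\tau\|_r$ if $0\le a\le1/r$;
\item $\|\{(\sum_{Q\in\ch_jR}\tau_Q^s)^{1/s}\}_R\|_r\le\|\tau\|_r$ if $r\le s\le\infty$;
\item $\|\{\sum_{Q\subseteq R}(\mu_Q/\mu_R)^{1/2}\tau_Q\}_R\|_r\lesssim\|\tau\|_r$ if $r<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\sum_{Q\in\ch_jR}(\mu_Q/\mu_R)^{ar}\le(\#\ch_jR)^{1-ar}$, and (b) from $\ell^r\subset\ell^s$. For (c), let $s=\max\{1,r\}$. By H\"older's inequality and \eqref{geom}, the sum over $\ch_jR$ is $\lesssim\delta^{jd(1/s-1/2)}(\sum_{Q\in\ch_jR}\tau_Q^s)^{1/s}$. Apply (b) and sum over $j$.
\end{proof}

\subsection{Diffuse families}
The next notion is a variant of the nearly weakly orthonormal sequences of Rochberg and Semmes \cite{RS}. It requires no integrability beyond $L^2$.

\begin{definition}
A family $(f_R)_{R\in\D}$ is \emph{diffuse} if $f_R$ is supported in $B_R$ and, for some $\sigma>0$, we have $\|f_R1_Q\|\lesssim\delta^{j\sigma}$ for all $j\ge0$ and all $Q$ in the system of $R$ with $\ell(Q)=\delta^j\ell(R)$.
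\end{definition}

Such functions satisfy $\|f_R\|\lesssim1$. Any family with $|f_R|\lesssim\mu_R^{-1/2}1_{B_R}$ is diffuse.

\begin{lemma}\label{diffuse}
If $(f_Q)$ and $(e_Q)$ are diffuse, $1<p<\infty$ and $0<q\le\infty$, then
\[
\Big\|\sum_Q\tau_Qf_Q\otimes e_Q\Big\|_{S^p}\lesssim\|\tau\|_p,\qquad\|\{\ave{Ae_Q,f_Q}\}_Q\|_{\ell^{p,q}}\lesssim\|A\|_{S^{p,q}}.
\]
\end{lemma}

\begin{proof}
The second estimate follows from the first by duality and interpolation. For the first, we may consider one system and a finitely supported $\tau\ge0$. Let $\Phi_f:\ell^2\to L^2$ send the $Q$th unit vector to $\tau_Q^{1/2}f_Q$. Our operator is $\Phi_f\Phi_e^t$. By H\"older's inequality for Schatten norms, it suffices to prove $\|\Gamma\|_{S^p}\lesssim\|\tau\|_p$ for $\Gamma=\Phi_f^*\Phi_f$.

Write $\Gamma=\Gamma_0+\sum_{j\ge1}(\Gamma_j+\Gamma_j^*)$, where $\Gamma_j$ keeps the entries $(Q,R)$ with $\ell(Q)=\delta^j\ell(R)$. Such an entry vanishes unless $B_Q$ meets $B_R$; the sums over $Q$ below are restricted to these cubes. Its size is $\lesssim(\tau_Q\tau_R)^{1/2}w_{QR}$, where $w_{QR}=\|f_R1_{B_Q}\|$ satisfies
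\[
w_{QR}\lesssim\delta^{j\sigma},\qquad\sum_Qw_{QR}^2\lesssim1.
\]
Each row $Q$ has boundedly many nonzero entries. So $\Gamma_j$ is a sum of boundedly many matrices with disjointly supported columns, and the singular values of such a matrix are its column norms. Applying H\"older's inequality with the weights $w_{QR}^2$, and then Cauchy--Schwarz, we obtain
\[
\|\Gamma_j\|_{S^p}^p\lesssim\sum_R\Big(\tau_R\sum_Q\tau_Qw_{QR}^2\Big)^{p/2}\lesssim\delta^{j\sigma}\sum_R\tau_R^{p/2}\Big(\sum_Q\tau_Q^p\Big)^{1/2}\lesssim\delta^{j\sigma}\|\tau\|_p^p.
\]
This is summable over $j$.
\end{proof}

The $L^2$-normalised oscillations of $b$ need not be diffuse. They become so if we normalise by a slightly larger sequence. For $\ep<\frac12$, put
\[
\hat\tau_R=\sup_{j\ge0}\ \max_{Q\in\ch_jR}\delta^{j\gamma/2}\tau_Q,\qquad g_R=\phi_R\mu_R^{-1/2}|b-\ave b_R|1_R,
\]
so that $\|g_R\|=m_R\le\hat m_R$. We use the convention $0/0=0$.

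\begin{lemma}\label{envelope}
Let $\ep<\frac12$. Then $\|\hat\tau\|_{\ell^{p,q}}\lesssim\|\tau\|_{\ell^{p,q}}$ for $0<p<\infty$ and $0<q\le\infty$. If $m$ is bounded, the family $(g_R/\hat m_R)$ is diffuse, with constants independent of $b$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{seq}(b) and interpolation. If $Q\in\ch_jR$, then $m_{Q^{(i)}}\le\delta^{-j\gamma/2}\hat m_R$ for $0\le i\le j$. Telescoping the averages and using \eqref{geom},
\[
\|(b-\ave b_R)1_Q\|\lesssim\mu_Q^{1/2}\sum_{i=0}^j\frac{m_{Q^{(i)}}}{\phi_{Q^{(i)}}}\lesssim\frac{\mu_Q^{1/2}}{\phi_Q}\,\delta^{-j\gamma/2}\hat m_R.
\]
By \eqref{gap}, this gives $\|g_R1_Q\|\lesssim\delta^{j\gamma/2}\hat m_R$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\begin{proposition}\label{upper}
Under the hypotheses of Theorem \ref{main}(1), $\|C_b\|_{S^{p,q}}\lesssim\|m\|_{\ell^{p,q}}$.
\end{proposition}

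\begin{proof}
Assume that $m\in\ell^{p,q}$. Call two cubes of the same generation of $\D^1$ \emph{close} if their distance is less than their side length. Let $\mathscr W$ be the set of pairs $(P,R)$ that are not close but have close parents. The sets $P\times R$ partition the complement of the diagonal, $\rho(x,y)\sim\ell(R)$ on $P\times R$, and each cube occurs in boundedly many pairs. For each pair, choose $Q=Q(P,R)=Q(R,P)\in\D$ containing $P\cup R$, with $\ell(Q)\sim\ell(R)$.

For a sequence $\tau$, let $A(\tau)$ be the operator with kernel
\[
\sum_{(P,R)\in\mathscr W}\frac{\tau_Q}{\hat m_Q}\,1_P(x)1_R(y)\,(b(x)-\ave b_Q)K(x,y).
\]
Let $A'(\tau)$ be defined likewise with $K^t$. Then $C_b=A(\hat m)-A'(\hat m)^t$. We claim that
\begin{equation}\label{Atau}
\|A(\tau)\|_{S^r}\lesssim\|\tau\|_r
\end{equation}
if $r$ is an even integer, or if $r<2$ and $T$ is $\eta$-regular with $\eta>\Delta(\frac1r-\frac12)$. The same then holds for $A'$. Since $\tau\mapsto A(\tau)$ is linear, the proposition follows by interpolation and Lemma \ref{envelope}.

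\textbf{Case 1:} $r=2n$. The kernel of $A(\tau)$ is dominated by a constant times
\[
\sum_Q|\tau_Q|\,\frac{g_Q(x)}{\hat m_Q}\,\frac{1_Q(y)}{\mu_Q^{1/2}}.
\]
By Lemmas \ref{diffuse} and \ref{envelope}, this majorant defines an operator of $S^r$ norm $\lesssim\|\tau\|_r$. For finitely supported $\tau$ the kernels are square integrable, and $\|A\|_{S^{2n}}^{2n}=\operatorname{tr}(A^*A)^n$ is a $2n$-fold integral of a product of kernels. It can therefore only increase when the kernel is replaced by a majorant. This proves \eqref{Atau} for such $\tau$. In general, the majorant is a bounded operator with a nonnegative kernel, so dominated convergence identifies the $S^r$ limit of the finite sums with $A(\tau)$.

\textbf{Case 2:} $r<2$. Apply the term $(P,R)$ to a Haar function $h_S$ of $\D^1$. If $R=S^{(j)}$, the cancellation of $h_S$ lets us replace $K(x,y)$ by $K(x,y)-K(x,z_S)$, which is $O(\delta^{j\eta}\phi_R/\mu_R)$. The result has norm $\lesssim|\tau_Q|\delta^{j\eta}(\mu_S/\mu_R)^{1/2}$. If $R$ is a descendant of $S$, the size bound gives $|\tau_Q|(\mu_R/\mu_S)^{1/2}$. In all other cases the result is zero. With $\tau'_R=\sum_P|\tau_{Q(P,R)}|$, we get
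\[
\|A(\tau)h_S\|\lesssim\sum_{j\ge0}\delta^{j\eta}\Big(\frac{\mu_S}{\mu_{S^{(j)}}}\Big)^{1/2}\tau'_{S^{(j)}}+\sum_{R\subseteq S}\Big(\frac{\mu_R}{\mu_S}\Big)^{1/2}\tau'_R.
\]
By Lemma \ref{seq}(a),(c), the right side has $\ell^r$ norm $\lesssim\|\tau'\|_r\lesssim\|\tau\|_r$. Now use \eqref{columns}.
\end{proof}

\section{Oscillation spaces and Besov spaces}\label{sec:besov}

The following extends \cite[Proposition 5.2]{HW}, where $p=q>1$.

\begin{proposition}\label{exponents}
Let $\ep<1$, $0<p<1/\ep$ and $0<q\le\infty$. For measurable $b$, the norms $\|b\|_{\Osc^{p,q}_{\phi,s}}$ with $0<s<1/\ep$ are mutually equivalent. For $q=p$, they are equivalent to $\|b\|_{\B_p(\phi,\mu)}$.
\end{proposition}

\begin{proof}
Since $\osc_s$ increases with $s$, it suffices to bound the norm with exponent $s\in(\max\{1,p\},1/\ep)$ by the one with exponent $r\le1$. Let $o_Q=\osc_r(b,Q)$, which we may assume finite, and let $c_Q$ attain the infimum. Then $|c_Q-c_{Q^{(1)}}|\lesssim o_{Q^{(1)}}$, and $c_Q\to b(x)$ for almost every $x$ as $Q$ shrinks to $x$. Thus $|b-c_R|\lesssim\sum_{Q\subseteq R}o_Q1_Q$ on $R$. Minkowski's inequality and \eqref{geom} give
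\[
\phi_R\osc_s(b,R)\lesssim\sum_{j\ge0}\delta^{jd(1/s-\ep)}\Big(\sum_{Q\in\ch_jR}(\phi_Qo_Q)^s\Big)^{1/s}.
\]
The first claim follows from Lemma \ref{seq}(b) and interpolation.

For the second, take $s=p$. We have $\osc_p(b,B)^p\sim\fint_B\fint_B|b(x)-b(y)|^p$, and
\[
\sum_{Q\in\D^1:\ x,y\in B_Q}\frac{\phi_Q^p}{\mu_Q^2}\sim\frac{\phi(x,y)^p}{V(x,y)^2}.
\]
Indeed, only cubes with $\ell(Q)\gtrsim\rho(x,y)$ occur, boundedly many in each generation, and at least one has $\ell(Q)\sim\rho(x,y)$. The terms decay geometrically because $p\ep<2$.
\end{proof}

\begin{remark}
The restriction $p<1/\ep$ is essential. In the volumic case with $p\ge1/\ep$, the function $V(x_0,\cdot)^{p\ep-2}$ is not integrable at infinity, so $\B_p(\phi,\mu)$ contains only constants. If $p>1/\ep>2$, on the other hand, \eqref{geom} and \eqref{gap} show that $\Osc^{p,p}_{\phi,2}$ contains every bounded function of bounded support.
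\end{remark}

\section{Lower bounds for $p>1$}\label{sec:lower}

We use the complex median method of Wei and Zhang \cite{WZ} in the form of \cite[Proposition 6.1]{HW}: for each Borel probability on $\C$, there are a point $w$ and three closed cones $\Gamma_i$, of aperture $2\pi/3$ and covering $\C$, such that each $w-\Gamma_i$ has probability at least $\frac14$.

\begin{lemma}\label{median}
Let $T$ be strongly non-degenerate, of any order, and let $C_b$ be bounded. For each $R\in\D$ there are $C_R\in\{C_b,C_b^t\}$ and functions $0\le e_{R,i}\le\mu_R^{-1/2}1_{B_R}$, $i=1,2,3$, such that
\begin{equation}\label{med}
m_R\lesssim\sum_i\|C_Re_{R,i}\|,\qquad m_R^2\lesssim\sum_i\int g_R\,|C_Re_{R,i}|\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{nd} to $B=B(z_R,C_0\ell(R))$; then $\tilde B\subset B_R$. Take $C_R=C_b$ if $K_B=K$, and $C_R=C_b^t$ otherwise. Choose $w$ and $\Gamma_i$ for the distribution of $b$ on $\tilde B$. The sets $F_i=\{y\in\tilde B:w-b(y)\in\Gamma_i\}$ have measure $\gtrsim\mu_R$. Let $e_{R,i}=\mu_R^{-1/2}1_{F_i}$.

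For $x\in R$, pick $i$ with $b(x)-w\in\Gamma_i$. If $y\in F_i$, both $(b(x)-w)\bar vK_B(x,y)$ and $(w-b(y))\bar vK_B(x,y)$ make an angle of at most $4\pi/9$ with the axis of $\Gamma_i$. Projecting their sum on this axis and integrating over $F_i$, we get
\[
\phi_R\mu_R^{-1/2}|b(x)-w|\lesssim\sum_i|C_Re_{R,i}(x)|\qquad\text{for a.e. }x\in R.
\]
Taking $L^2(R)$ norms gives the first estimate, and shows that $b\in L^2_{\rm loc}$. The second follows from $\int_R|b-\ave b_R|^2=\int_R\overline{(b-\ave b_R)}(b-w)$.
\end{proof}

\begin{proposition}\label{lower}
If $T$ is strongly non-degenerate, $\ep<\frac12$ and $1<p<\infty$, then $\|m\|_{\ell^{p,q}}\lesssim\|C_b\|_{S^{p,q}}$.
\end{proposition}

\begin{proof}
Assume that $C_b\in S^{p,q}$. By \eqref{med}, $m$ is bounded. Let $\mathscr G=\{R:\hat m_R=m_R>0\}$, and put $f_{R,i}=\hat m_R^{-1}g_R\,\overline{\operatorname{sgn}(C_Re_{R,i})}$. These families are diffuse by Lemma \ref{envelope}, and \eqref{med} gives
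\[
m_R\lesssim\sum_i|\ave{C_Re_{R,i},f_{R,i}}|,\qquad R\in\mathscr G.
\]
Lemma \ref{diffuse}, applied to $C_b$ and to $C_b^t$, yields $\|m1_{\mathscr G}\|_{\ell^{p,q}}\lesssim\|C_b\|_{S^{p,q}}$.

Now let $R$ be any cube with $\hat m_R>0$. Since $m$ is bounded, the supremum defining $\hat m_R$ is attained at some $Q\subseteq R$. This $Q$ belongs to $\mathscr G$, since otherwise one of its descendants would give a larger value. Hence $m\le\hat m=\widehat{m1_{\mathscr G}}$, and Lemma \ref{envelope} completes the proof.
\end{proof}

\section{Lower bounds for $p\le1$}\label{sec:small}

For $p<1$, the $S^p$ norm does not control the diagonal of a matrix. We instead split the Haar basis into sparse families and absorb the off-diagonal terms. This general strategy is familiar from Hankel and Toeplitz operators \cite{S,L}; for Euclidean paracommutators with $p<1$, see \cite{P}.

In this section $\ep<\frac12$, and $T$ is strongly non-degenerate and $\eta$-regular. Fix $p_0<p_1<2$ with
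\begin{equation}\label{p0}
0<p_0<1,\qquad\eta>\Delta(\tfrac1{p_0}-\tfrac12),
\end{equation}
and assume that $m\in\ell^{p_1}$. For $t>0$, put
\[
\|\tau\|_E=\inf_{\tau=\tau_0+\tau_1}\big(\|\tau_0\|_{p_0}^{p_0}+t^{p_0}\|\tau_1\|_{p_1}^{p_0}\big)^{1/p_0},\qquad\|A\|_E=\|\{a_n(A)\}\|_E.
\]
Up to constants, these are the $K$-functionals of $(\ell^{p_0},\ell^{p_1})$ and $(S^{p_0},S^{p_1})$. Bounds valid for both exponents therefore pass to $E$; this applies to \eqref{columns} and Lemma \ref{seq}. On sequences, $\|\cdot\|_E^{p_0}$ is countably subadditive. The reason for using $E$ is that $\|m\|_E<\infty$, which permits absorption. \emph{No constant below depends on $t$.}

Let
\[
\kappa_S=\|C_bh_S\|+\|C_b^th_S\|,\qquad S\in\D.
\]
We first bound $\kappa$ by the singular values of $C_b$, and then bound $m$ by $\kappa$.

\begin{lemma}\label{tails}
Let $R=S^{(j)}$, and let $Y\subset B_R$ satisfy $\dist(Y,S)\gtrsim\ell(R)$. Then
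\begin{equation}\label{far}
\|C_bh_S+\ave{b,h_S}K(\cdot,z_S)\|_{L^2(Y)}\lesssim\delta^{j\eta}\phi_R\Big(\frac{\mu_S}{\mu_R}\Big)^{1/2}\sum_{i=0}^j\frac{m^*_{S^{(i)}}}{\phi_{S^{(i)}}}.
\end{equation}
For $S$ of generation $k$, let
\[
u_j(S)=\|1_{X\setminus B_{S^{(j)}}}C_bh_S\|,\qquad\xi_j(S)=\|\E_{k-j}C_bh_S\|.
\]
Then $\|u_j\|_E+\|\xi_j\|_E\lesssim\delta^{j\sigma}\|m\|_E$ for some $\sigma>0$ and all $j\ge0$. The same statements hold for $[b,T^t]$ and $K^t$.
\end{lemma}

\begin{proof}
Since $h_S$ has mean zero, the function on the left of \eqref{far} equals
\[
\int(b(x)-b(y))(K(x,y)-K(x,z_S))h_S(y)\,d\mu(y).
\]
For $x\in Y$, the kernel difference is $O(\delta^{j\eta}\phi_R/\mu_R)$, and
\[
\fint_S|b(x)-b(y)|\,d\mu(y)\lesssim|b(x)-\ave b_{B_R}|+\sum_{i=0}^j\osc_2(b,B_{S^{(i)}}).
\]
This proves \eqref{far}.

Take $Y=B_{S^{(j)}}\setminus B_{S^{(j-1)}}$ with $j\ge1$. Since $|\ave{b,h_S}|\le\mu_S^{1/2}m_S/\phi_S$, we get from \eqref{far} and \eqref{gap} that
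\[
\|C_bh_S\|_{L^2(Y)}\lesssim\delta^{j\gamma}m_S+\delta^{j\eta}\sum_{i=0}^j\Big(\frac{\mu_S}{\mu_{S^{(i)}}}\Big)^{1/2}m^*_{S^{(i)}}.
\]
By Lemma \ref{seq}(a) and \eqref{p0}, this has $E$-norm $\lesssim\delta^{j\sigma}\|m\|_E$ for some $\sigma>0$. Summing over the annuli gives the bound for $u_j$.

Next, write $C_bh_S=(b-w)Th_S-T((b-w)h_S)$ with $w=\ave b_{B_S}$. By \eqref{schur}, $\|1_{B_S}C_bh_S\|\lesssim m_S^*$. Together with the bound for $u_0$, this shows that $\{\|C_bh_S\|\}_S$ has $E$-norm $\lesssim\|m\|_E$.

Finally, let $i=\lfloor j/2\rfloor$. If $G$ is supported in $B_{S^{(i)}}$, Cauchy--Schwarz gives $\|\E_{k-j}G\|\lesssim(\mu_{S^{(i)}}/\mu_{S^{(j)}})^{1/2}\|G\|$. Thus $\xi_j(S)\lesssim\delta^{jd/4}\|C_bh_S\|+u_i(S)$, which suffices after decreasing $\sigma$.
\end{proof}

\begin{lemma}\label{colour}
For each $\theta>0$ there is $C_\theta$ such that $\|\kappa\|_E\le C_\theta\|C_b\|_E+\theta\|m\|_E$.
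\end{lemma}

\begin{proof}
It suffices to work in one system and, by symmetry, to estimate $\|C_bh_S\|$. Fix large integers $L$ and $J$. For $S$ of generation $k$, let $\mathcal N(S)$ consist of the cubes that meet $B_{S^{(L)}}$ and have generation in $[k-J,k+J]$. Let $\Pi_S$ be the orthogonal projection onto the span of their Haar functions, and put $r_S=\|(I-\Pi_S)C_bh_S\|$.

A cube $P\notin\mathcal N(S)$ is of one of three types.
\begin{enumerate}[\rm(i)]
\item $P$ misses $B_{S^{(L)}}$. These cubes contribute at most $u_L(S)$ to $r_S$.
\item $P$ has generation less than $k-J$. These contribute at most $\xi_J(S)$.
\item $P$ meets $B_{S^{(L)}}$ and has generation $k+j$ with $j>J$. Since $h_S=\E_{k+1}h_S$, we have $|\ave{C_bh_S,h_P}|\le\xi^t_{j-1}(P)$, where $\xi^t$ is $\xi$ for the transpose.
\end{enumerate}
In (iii), for given $P$ and $j$, the number of cubes $S$ is bounded in terms of $L$. Since $p_0,p_1<2$, the square sum over the cubes $P$ with a fixed $j$ has $E$-norm at most $C_L\|\xi^t_{j-1}\|_E$. Lemma \ref{tails} now gives
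\begin{equation}\label{rest}
\|r\|_E\lesssim(\delta^{L\sigma}+C_L\delta^{J\sigma})\|m\|_E.
\end{equation}

Each $\mathcal N(S)$ intersects a number of others that is bounded in terms of $L$ and $J$. We can thus colour the Haar functions with $M=M(L,J)$ colours so that distinct functions of the same colour have disjoint sets $\mathcal N(S)$. Let $\iota_S$ embed $L^2$ as the summand of $(L^2)^M$ that corresponds to the colour of $h_S$. Define operators $L^2\to(L^2)^M$ by
\[
Uh_S=\iota_SC_bh_S,\qquad U'h_S=\iota_S\Pi_SC_bh_S.
\]
The operator $U$ is a sum of $M$ operators obtained by composing $C_b$ with contractions, so $\|U\|_E\le C_M\|C_b\|_E$. By \eqref{columns}, $\|U-U'\|_E\lesssim\|r\|_E$. The vectors $U'h_S$ are pairwise orthogonal, so the singular values of $U'$ are the numbers $\|\Pi_SC_bh_S\|$. Consequently
\[
\|\{\|C_bh_S\|\}_S\|_E\lesssim C_M\|C_b\|_E+\|r\|_E,
\]
with an implicit constant independent of $L$ and $J$. Choose first $L$ and then $J$ large in \eqref{rest}.
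\end{proof}

\begin{lemma}\label{recover}
If $\eta+\alpha>\Delta/p_0$, or if $p_1<1$, then $\|m\|_E\lesssim\|\kappa\|_E$.
\end{lemma}

\begin{proof}
Put $\beta_S=\phi_S\mu_S^{-1/2}|\ave{b,h_S}|$. Parseval's identity and \eqref{gap} give
\[
m_R^2\lesssim\sum_{j\ge0}\delta^{2j\gamma}\sum_{S\in\ch_jR}\beta_S^2.
\]
By Lemma \ref{seq}(b), it follows that
\begin{equation}\label{mbeta}
\|m\|_E\lesssim\|\beta\|_E.
\end{equation}

\textbf{Case 1:} $\eta+\alpha>\Delta/p_0$. Let $j$ be large and $R=S^{(j)}$. Apply \eqref{nd} to $B(z_S,\ell(R))$, and let $Y$ be a small fixed dilate of $\tilde B$. Then $Y$ is admissible in Lemma \ref{tails}, and $\mu(Y)\sim\mu_R$. One of $K(\cdot,z_S)$ and $K^t(\cdot,z_S)$ has modulus $\gtrsim\phi_R/\mu_R$ on $Y$. By \eqref{far} for the corresponding commutator, and by \eqref{geom},
\[
\beta_S\le C_j\kappa_S+C\delta^{j\eta}\sum_{i=0}^j\delta^{i\alpha}m^*_{S^{(i)}},
\]
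where $C$ is independent of $j$. By Lemma \ref{seq}(a) with $a=0$, the last term has $E$-norm
\[
\lesssim(j+1)^{1/p_0}\,\delta^{j\min\{\eta,\ \eta+\alpha-\Delta/p_0\}}\|m\|_E.
\]
For large $j$, this can be absorbed in \eqref{mbeta}.

\textbf{Case 2:} $p_1<1$. Here we exploit the smallness of the kernel $F$ near most of the diagonal. Let $F_R$ be its average over $R\times R$, and put
\[
\Xi_R=\frac1{\mu_R}\iint_{R\times R}|F|,\qquad\Omega_R=\frac1{\mu_R}\iint_{R\times R}|F-F_R|.
\]
By \eqref{schur}, $\Xi_R\lesssim m_R$, so $\|\Xi\|_E<\infty$.

By martingale convergence in $L^1(R\times R)$,
\[
F(x,y)-\fint_RF(x,\cdot)\,d\mu=\sum_{S\subseteq R}C_bh_S(x)\,h_S(y),
\]
and similarly with the variables exchanged. The norm $\|F-F_R\|_{L^1(R\times R)}$ is at most the sum of the norms of these two differences. Hence $\Omega_R\lesssim\sum_{S\subseteq R}(\mu_S/\mu_R)^{1/2}\kappa_S$, and Lemma \ref{seq}(c) gives $\|\Omega\|_E\lesssim\|\kappa\|_E$.

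For every $S\in\ch_jR$, averaging over $S\times S$ shows that $|F_R|\le\Xi_S/\mu_S+C_j\Omega_R/\mu_R$. Also $\Xi_R\le\Omega_R+\mu_R|F_R|$. We choose the best $S$ and bound the minimum by a mean with the weights $w_S=\mu_S/\mu_R$. This gives
\[
\Xi_R\le C_j\Omega_R+\mathcal M_j\Xi(R),\qquad\mathcal M_j\tau(R):=\Big(\sum_{S\in\ch_jR}w_S\Big(\frac{\tau_S}{w_S}\Big)^{p_0}\Big)^{1/p_0}.
\]
The map $\mathcal M_j$ is monotone and quasi-subadditive, uniformly in $j$. For $r\in\{p_0,p_1\}$, Jensen's inequality gives
\[
\mathcal M_j\tau(R)^r\le\sum_Sw_S^{1-r}\tau_S^r\lesssim\delta^{jd(1-r)}\sum_S\tau_S^r.
\]
As $p_1<1$, the norm of $\mathcal M_j$ on $E$ tends to zero as $j\to\infty$. Absorbing, we obtain $\|\Xi\|_E\lesssim\|\Omega\|_E\lesssim\|\kappa\|_E$.

Finally, apply \eqref{nd} to $B(z_S,C_0\ell(S))$, and take $R\in\D$ containing $S\cup\tilde B$ with $\ell(R)\sim\ell(S)$. Then
\[
\beta_S\lesssim\phi_S\fint_S\fint_{\tilde B}|b(x)-b(y)|\,d\mu(y)\,d\mu(x)\lesssim\Xi_R.
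\]
Thus $\|\beta\|_E\lesssim\|\Xi\|_E$, and \eqref{mbeta} finishes the proof.
\end{proof}

\begin{proposition}\label{small}
If $p\le1$ and $\eta>\max\{\Delta(\frac1p-\frac12),\Delta-\alpha\}$, then $\|m\|_{\ell^{p,q}}\lesssim\|C_b\|_{S^{p,q}}$, with no a priori assumption on $m$.
\end{proposition}

\begin{proof}
Suppose that \eqref{p0} holds, that $m\in\ell^{p_1}$, and that one of the conditions of Lemma \ref{recover} is met. Lemmas \ref{colour} and \ref{recover}, with $\theta$ small, give $\|m\|_E\lesssim\|C_b\|_E$ for all $t>0$. By the definition of the real interpolation norms,
\begin{equation}\label{step}
\|m\|_{\ell^{r,s}}\lesssim\|C_b\|_{S^{r,s}},\qquad p_0<r<p_1,\quad0<s\le\infty.
\end{equation}

Let $C_b\in S^{p,q}$. By Proposition \ref{lower}, $m\in\ell^{3/2}$. Choose $r_0<1$ with $\eta+\alpha>\Delta/r_0$. Since $\alpha<\Delta/2$, condition \eqref{p0} holds for $r_0$, and we get \eqref{step} with $(p_0,p_1)=(r_0,\frac32)$. If $p>r_0$, we are done.

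Otherwise, take $p_1\in(r_0,1)$. Since $C_b\in S^{p_1}$, the step just proved shows that $m\in\ell^{p_1}$. Choose $p_0<p$ satisfying \eqref{p0} and apply \eqref{step} again, now using the second condition of Lemma \ref{recover}.
\end{proof}

\section{Sobolev spaces and constants}\label{sec:sobolev}

For $\alpha=0$, results of the following type are due to \cite{CST} on $\R^d$ and \cite{HK} on metric spaces. In this section all averages are taken with respect to $\nu$.

\begin{proposition}\label{sobolev}
Let $(X,\rho,\nu)$ be an Ahlfors $d$-regular metric space with the $(1,s)$-Poincar\'e inequality, where $1\le s<p=d/(1+\alpha)$, and let $\phi(x,r)=r^\alpha$. Then $\|b\|_{\Osc^{p,\infty}_{\phi,1}(\nu)}\sim\|b\|_{\dot M^{1,p}(\nu)}$, and $\Osc^{p,p}_{\phi,1}(\nu)$ contains only constants.
\end{proposition}

\begin{proof}
Let $\tau_Q=\ell(Q)^\alpha\osc_1(b,B_Q)$ for $Q\in\D^1$, and let $M$ be the Hardy--Littlewood maximal operator. If $g$ is admissible in the Haj\l asz norm, then $\tau_Q\lesssim\ell(Q)^{1+\alpha}\inf_QMg$. Hence
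\[
\#\{Q:\tau_Q>t\}\lesssim\int\sum_k\delta^{-kd}1_{\{\delta^{k(1+\alpha)}Mg\gtrsim t\}}\,d\nu\lesssim t^{-p}\int(Mg)^pd\nu\lesssim t^{-p}\|g\|_{L^p(\nu)}^p.
\]

Conversely, let $W=\|\tau\|_{\ell^{p,\infty}}<\infty$. Put $G_k=\delta^{-k}\sum_Q\osc_1(b,B_Q)1_Q$, the sum being over generation $k$. Since $d-p=\alpha p$, we have $\int_QG_k^p\,d\nu\sim\tau_Q^p$. A fixed ball $B$ meets at most $C_B\delta^{-nd}$ cubes of generations $1,\dots,n$, where $C_B\ge1$. Therefore
\[
\sum_{k=1}^n\int_BG_k^p\,d\nu\lesssim W^p(n+\log C_B),\qquad\text{so}\qquad\liminf_{k\to\infty}\|G_k1_B\|_{L^p(\nu)}\lesssim W.
\]
Choose $k_i\to\infty$ with $\|G_{k_i}1_{B(x_0,i)}\|_{L^p(\nu)}\lesssim W$. Along a subsequence, $G_{k_i}^s1_{B(x_0,i)}$ converges weakly in $L^{p/s}(\nu)$ to some $G^s$, with $\|G\|_{L^p(\nu)}\lesssim W$.

Let $(\varphi_Q)$ be a partition of unity indexed by generation $k$, with supports in $B(z_Q,2C_0\delta^k)$ and Lipschitz constants $\lesssim\delta^{-k}$. The functions $b_k=\sum_Q\ave b_Q\varphi_Q$ are Lipschitz on bounded sets and converge to $b$ in $L^1_{\rm loc}(\nu)$. They satisfy $\lip b_k\lesssim G_k$, since the constant $c$ in $B_Q$ is large. Passing to the limit in the Poincar\'e inequality for $b_{k_i}$ gives
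\[
\osc_1(b,B)\lesssim r\Big(\fint_{\Lambda B}G^s\,d\nu\Big)^{1/s}
\]
for each ball $B$ of radius $r$. Telescoping over the balls centred at two Lebesgue points shows that a multiple of $(M(G^s))^{1/s}$ is admissible in the Haj\l asz norm. Since $p>s$, its $L^p(\nu)$ norm is $\lesssim W$.

If $\tau\in\ell^p$, then $\|G_k\|_{L^p(\nu)}\to0$. Thus $G=0$, and $b$ is constant.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{upper}. Part (2) combines Propositions \ref{lower} and \ref{small}. Part (3) follows from Proposition \ref{exponents}, since $2<1/\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Suppose that $C_b$ is compact and that $b$ is not constant on a ball $B_0$. Take cubes $R_n\supset B_0$ with $\ell(R_n)\to\infty$. The hypothesis gives $\phi_{R_n}\mu_{R_n}^{-1/2}\gtrsim1$, so $\inf_nm_{R_n}>0$. But the functions $e_{R_n,i}$ of Lemma \ref{median} tend weakly to zero. By compactness and \eqref{med}, $m_{R_n}\to0$, a contradiction.
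\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
The existence of $\nu$ allows us to take $\Delta=d$, and then $\Delta(\frac1p-\frac12)=1+\alpha-\frac d2$. By Theorem \ref{main} and Proposition \ref{sobolev}, it remains to check that $\Osc^{p,q}_{\phi,2}(\mu)=\Osc^{p,q}_{\phi,1}(\nu)$ with equivalent norms. We follow the $A_\infty$-invariance idea of \cite{H2}. On every ball, the $A_\infty$ relation bounds $\osc_{1/u}$ for either measure by $\osc_1$ for the other. Both measures have lower dimension $d$, and $\max\{2,p\}<1/\ep$. So Proposition \ref{exponents} applies to both and gives the claim.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
The kernel $\rho^{\alpha-d}$ is $1$-regular and strongly non-degenerate. Corollary \ref{cor1}(i) is Theorem \ref{large}. If $d\ge2$ and $\alpha<d/2$, then $p_*>1$, and $d(\frac1p-\frac12)<1$ for all $p\ge p_*$. Thus (ii) follows from Theorems \ref{main} and \ref{critical} with $\nu=\mu$.

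In the Bessel setting, $\mu$ has lower dimension $n+1$, and the kernel of $T$ is $1$-regular and comparable to $|x-y|^\alpha/V(x,y)$ \cite[Propositions 12.3 and 12.5]{HW}. We have $\Delta=n+1$. Lebesgue measure on $\R^{n+1}_+$ satisfies the $(1,1)$-Poincar\'e inequality and is $A_\infty$-related to $\mu$, with any $u>1+2\lambda$. For $n\ge1$ we argue as above with $d\nu=dx$. For $n=0$, the conditions of Theorem \ref{main} with $\eta=\Delta=1$ reduce to $p>\frac23$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:ex}

In all three examples $q=p$.

\begin{example}[The condition $\eta>\Delta(\frac1p-\frac12)$]\label{ex1}
Let $X=[0,\infty)$ with Lebesgue measure. For $x\ne y$, let $\rho(x,y)$ be the length of the smallest dyadic interval containing $x$ and $y$. Then $d=\Delta=1$. Let $\ep<\frac12$, $p<2$ and $\eta=\frac1p-\frac12$. Put
\[
G(x,y)=\sum_{k\ge0}2^{-k(\eta+1)}\sum_{I,J}H^k_{IJ}h_I(x)h_J(y).
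\]
Here $I\subset[0,1)$ and $J\subset[1,2)$ are the dyadic intervals of length $2^{-k}$, and $H^k$ is a $2^k\times2^k$ Hadamard matrix. The $k$th term is bounded by $2^{-k\eta}$ and is constant on dyadic squares of side $2^{-k-1}$. So for small $c>0$, the kernel $K=\rho^{\ep-1}+cG$ is $\eta$-regular and comparable to $\rho^{\ep-1}$.

Let $b=1_{[0,1)}$. The balls of $X$ are dyadic intervals, and $b$ only oscillates on $[0,2^k)$ with $k\ge1$, where $\phi\osc_2\lesssim2^{k(\ep-1/2)}$. Thus $b\in\Osc^{p,p}_{\phi,2}$. However, $1_{[0,1)}C_b1_{[1,2)}$ has the kernel $cG$ up to a term of rank one, and $G$ has the singular values $2^{-k/p}$ with multiplicity $2^k$. Hence $C_b\notin S^p$.

In particular, the necessary condition in \cite[Corollary 2.15(2)]{HW} is not sufficient without regularity. For $\frac12\le\ep<\frac1p$ it is not even sufficient for $K=\rho^{\ep-1}$: the same $b$ belongs to $\B_p(\phi,\mu)$, but Theorem \ref{large} applies.
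\end{example}

\begin{example}[The condition $\eta>\Delta-\alpha$]\label{ex2}
Let $0<\ep<\frac12$ and $d=1/(1-\ep)\in(1,2)$, so that $\alpha=d-1$. Let $X=\R+i\mathcal C\subset\C$, where $\mathcal C\subset[0,\infty)$ is an unbounded Ahlfors $(d-1)$-regular Cantor set. With the product measure, $X$ is Ahlfors $d$-regular. The Cauchy kernel $K(z,w)=(z-w)^{-1}$ is a strongly non-degenerate fractional kernel of order $\alpha$. It is $\eta$-regular with $\eta=1=\Delta-\alpha$.

The function $b(z)=(z+i)^{-1}$ belongs to $L^2(X)$ because $d<2$, and $F(z,w)=-b(z)b(w)$. So $C_b$ has rank one. But $m_Q^*\sim\ell(Q)^{\alpha+1}\sim\mu_Q$ for all small cubes in a fixed ball. Each generation therefore contributes $\gtrsim1$ to $\|m^*\|_1$. Hence $b\notin\Osc^{p,p}_{\phi,2}$ for every $p\le1$.
\end{example}

\begin{example}[The condition $\alpha<d/2$ in the metric case]\label{ex3}
Let $X=(0,\infty)$ and $d\mu=x^{2\lambda}dx$ with $\lambda>0$, so that $d=1<D=1+2\lambda$. Let $K=\rho^{1/2}/V$ and $b=r^{-1/2}1_{[1,1+r]}$, with $r$ small. In each generation, boundedly many $m_Q^*$ are nonzero, and they satisfy
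\[
m_Q^*\lesssim\min\{(\ell(Q)/r)^{1/2},\,1,\,\ell(Q)^{-\lambda}\}.
\]
Thus $\|b\|_{\Osc^{p,p}_{\phi,2}}\lesssim(\log\frac1r)^{1/p}$. On the other hand, $\|b\|\sim1$ and $|C_bb(x)|\sim(x-1)^{-1/2}$ for $1+2r<x<2$. Hence $\|C_b\|\gtrsim(\log\frac1r)^{1/2}$, and \eqref{formula} fails for every $p>2$.
\end{example}

\end{document}
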